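\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\operatorname{Lip}}

\title[A conservative interface on a wall]{A short proof of the fluctuation limit for a conservative interface on a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zambotti proved that a one-dimensional interface above a hard wall, with convex interaction and conserved area, rescales to the stochastic Cahn--Hilliard equation with reflection. His proof rests on the stability theory of Wasserstein gradient flows. We replace this theory with the Arzel\`a--Ascoli theorem and an integration by parts in one real variable. No tightness estimate is needed, and the convergence holds up to time zero.
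\\ \\
2020 \textit{Mathematics Subject Classification: 60K35; 60H15; 60J35}
\end{abstract}

\keywords{Interface model; hard wall; stochastic Cahn--Hilliard equation; convergence of resolvents}

\maketitle

\section{Introduction}

The subject of this paper is the conservative $\nabla\phi$ interface model of \cite{z08}. An interface is a vector of heights $\phi=(\phi(1),\ldots,\phi(N))\in[0,\infty)^N$, $N\geq2$. Let $\sigma$ be the $N\times N$ matrix determined by
\[
(\sigma^T\phi)(i)=\phi(i+1)-\phi(i)\quad (i<N),\qquad (\sigma^T\phi)(N)=0,
\]
and let $w$ be a standard Brownian motion in $\R^N$. The heights evolve according to
\begin{equation}\label{sde}
d\phi_t=-\sigma\sigma^T\{\sigma V'(\sigma^T\phi_t)\,dt-dl_t\}+\sqrt2\,\sigma\,dw_t,\qquad \phi_t\geq0,
\end{equation}
where each $l(i)$ is continuous and non-decreasing, starts from $0$, and grows only when $\phi_t(i)=0$.\footnote{In the arXiv version of \cite{z08}, $dl$ is printed with the opposite sign. The sign in \eqref{sde} is the one that pushes away from the wall, and it is the one used in the proofs of that paper.} The area $\sum_i\phi_t(i)$ is constant in time. As in \cite{z08}, we assume only that $V\in C^2(\R)$ is convex, tends to $+\infty$ at $\pm\infty$, and satisfies
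\[
\int_\R e^{-V(r)}\,dr=1,\qquad \int_\R r\,e^{-V(r)}\,dr=0.
\]
Such a $V$ grows at least linearly, so $q:=\int r^2e^{-V(r)}\,dr$ is finite.

\subsection{The main result}

Let $I(i):=[(i-1)/N,i/N)$. The rescaled interface is
\[
\Phi^N_t:=\Lambda_N\phi_{N^4t},\qquad \Lambda_N\phi:=N^{-1/2}\sum_{i=1}^N\phi(i)\,1_{I(i)}.
\]
Its limit is the solution of the equation on $[0,1]$
\begin{equation}\label{spde}
\left\{
\begin{array}{l}
\partial_tu=-\partial_\theta^2\big(q^{-1}\partial_\theta^2u+\eta\big)+\sqrt2\,\partial_\theta\dot W,\qquad u(0,\cdot)=u_0,\\[4pt]
\partial_\theta u=\partial_\theta^3u=0\quad\text{at }\theta=0,1,\\[4pt]
u\geq0,\qquad \eta\geq0,\qquad \int u\,d\eta=0.
\end{array}\right.
\end{equation}
Here $\dot W$ is a space-time white noise, $\eta$ is a measure, and solutions are understood in the sense of Debussche and Zambotti \cite[Definition 1.1]{dz}.

Write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(0,1)$ and $e_k(\theta):=\sqrt2\cos(k\pi\theta)$. Let $H^0$ be the completion of $\{h\in L^2(0,1):\langle h,1\rangle=0\}$ in the norm
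\begin{equation}\label{norm}
\|h\|^2:=\int_0^1\Big(\int_0^\theta h\Big)^2d\theta=\sum_{k\geq1}\frac{\langle h,e_k\rangle^2}{(k\pi)^2}.
\end{equation}
We fix $c>0$ and work in the affine space $H:=c+H^0$.

\begin{theorem}\label{main}
Suppose that $\Phi^N_0\geq0$ and $\langle\Phi^N_0,1\rangle=c$ for all $N$, and that $\Phi_0^N\to u_0$ in $L^2(0,1)$. Then, for every $T>0$, $\Phi^N$ converges in law in $C([0,T];H)$ to the solution $u$ of \eqref{spde}.

In particular, for all $0\leq\varepsilon\leq T$ and $h_1,\ldots,h_m\in C^1([0,1])$, the process $(\langle\Phi^N,h_j\rangle)_{j\leq m}$ converges in law in $C([\varepsilon,T];\R^m)$ to $(\langle u,h_j\rangle)_{j\leq m}$.
\end{theorem}

The second assertion follows from the first, since $|\langle x-y,h\rangle|\leq\|h'\|_{L^2}\|x-y\|$ for $x,y\in H$. For $\varepsilon>0$ it is Theorem 1.1 of \cite{z08}.

\subsection{Earlier work and the method}

The non-conservative model on a wall was studied by Funaki and Olla \cite{fo}. Zambotti \cite{z04} gave a second proof of their result, combining gradient bounds with the convergence of integration by parts formulae for the invariant measures. For \eqref{sde} he used instead the stability theorem of Ambrosio, Savar\'e and Zambotti \cite{asz}, which is proved by viewing the dynamics as gradient flows of the entropy in a Wasserstein space. Related limits have been obtained through Mosco convergence of Dirichlet forms. See \cite{ar}, where the state space is a compact set of measures as it is here, \cite{gw} for non-convex potentials, and \cite{gos} for a thin-film model, where convergence is proved with the wall removed.

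Our proof uses neither \cite{asz} nor a criterion for Mosco convergence. It rests on two observations.

First, the wall and the conservation law together confine all the processes to one compact subset of $H$. By the Trotter--Kurtz theorem it is then enough to prove uniform convergence of the resolvents. Convexity makes them equi-Lipschitz, so they converge uniformly along subsequences.

Second, to identify the limit we only need to know that equi-Lipschitz functions which tend uniformly to zero have derivatives which tend to zero on average (Proposition \ref{key}). Such functions can be made to vanish on the wall at a negligible cost. Hence no boundary term appears, and no integration by parts formula has to be passed to the limit.

The scheme of extracting a limit from equicontinuous resolvents and identifying it through the Dirichlet form goes back to \cite{z04}. The weighted integration by parts in Lemma \ref{ibp} is a familiar device of Stein's method and of Malliavin calculus; see \cite{stein,bc}. The choice of norms and the treatment of the invariant measure by Donsker's theorem follow \cite{z08}, and we prove what we need of them. Apart from textbook results, we quote only the well-posedness and the Dirichlet form of each of the two equations (Theorems \ref{finite} and \ref{limit}). Both are also inputs of \cite{z08}, and neither says anything about the limit $N\to\infty$.

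\section{A convergence criterion on a compact space}

A Markov process on a compact metric space $K$ is \emph{Feller} if its transition semigroup $(P_t)$ is strongly continuous on $C(K)$. Its resolvent is $R:=\int_0^\infty e^{-t}P_t\,dt$.

Suppose that a Markov process has continuous paths and that its versions started from $x$ and $y$ can be coupled so that
\begin{equation}\label{coupling}
d(X_t(x),X_t(y))\leq C\,d(x,y),\qquad t\geq0.
\end{equation}
For Lipschitz $f$, the functions $P_tf$ and $Rf$ then have Lipschitz constant at most $C\Lip(f)$. The pointwise convergence $P_tf\to f$ as $t\downarrow0$ is therefore uniform. Lipschitz functions are dense in $C(K)$, so the process is Feller.

\begin{theorem}[Trotter--Kurtz]\label{tk}
Let $K_N$ be closed subsets of a compact metric space $K$. Let $X^N$ and $X$ be Feller processes with continuous paths in $K_N$ and $K$, with resolvents $R_N$ and $R$. Assume that
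\[
\sup_{K_N}|R_Nf-Rf|\to0\qquad\text{for every Lipschitz }f:K\to\R.
\]
If $x_N\in K_N$ and $x_N\to x$, then $X^N(x_N)\to X(x)$ in law in $C([0,T];K)$ for all $T>0$.
\end{theorem}

This is \cite[Ch.~1, Theorem 6.1 and Ch.~4, Theorem 2.11]{ek}. The hypothesis there is that each $g$ in the domain of the generator $A$ be a uniform limit of functions $g_N$ with $A_Ng_N\to Ag$ uniformly. Our assumption extends by density to all $f\in C(K)$, so for $g=Rf$ one takes $g_N=R_Nf$, which satisfies $A_Ng_N=g_N-f$. The conclusion there is in the Skorohod topology, which on continuous paths is that of locally uniform convergence.

From now on $K$ is the closure in $H$ of
\[
K_*:=\{x\in L^2(0,1):\ x\geq0,\ \langle x,1\rangle=c\},
\]
and $\Lip$ refers to the norm \eqref{norm}. Let $\cC$ be the space of cylinder functions
\begin{equation}\label{cyl}
\psi(x)=\varphi(\langle x,e_1\rangle,\ldots,\langle x,e_m\rangle),\qquad x\in H,\quad m\geq1,\quad \varphi\in C_b^\infty(\R^m).
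\end{equation}

\begin{lemma}\label{compact}
The set $K$ is compact. Every Lipschitz function $g:K\to\R$ is the uniform limit on $K$ of functions $\psi_m\in\cC$ with $\Lip(\psi_m)\leq\Lip(g)$.
\end{lemma}

\begin{proof}
Let $\Pi_mx:=c+\sum_{k=1}^m\langle x,e_k\rangle e_k$. By positivity, $|\langle x,e_k\rangle|\leq\sqrt2\,c$ on $K_*$, and hence on $K$. Thus $\Pi_mK$ is bounded and finite-dimensional, and $\sup_{x\in K}\|x-\Pi_mx\|\to0$ by \eqref{norm}. So the closed set $K$ is totally bounded.

Extend $g$ to a bounded function on $H$ with the same Lipschitz constant, by truncating $x\mapsto\inf_{y\in K}\{g(y)+\Lip(g)\|x-y\|\}$. As $\Pi_m$ is $1$-Lipschitz, we obtain $\psi_m$ by mollifying $g\circ\Pi_m$ in its $m$ variables at scale $1/m$.
\end{proof}

\section{The microscopic dynamics}

We use the classical description of a diffusion with normal reflection in finite dimension. See \cite{tanaka} for the first assertion and \cite{chen,pw} for the second.

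\begin{theorem}\label{finite}
Let $D$ be a compact convex polytope with non-empty interior in a Euclidean space, let $U$ be a $C^2$ function, and let $\beta$ be a standard Brownian motion. Consider the equation
\[
dX_t=-\nabla U(X_t)\,dt+\sqrt2\,d\beta_t+dL_t,\qquad X_t\in D,
\]
where $L$ is continuous, has bounded variation, and pushes along the inward normals of the faces containing $X_t$.
\begin{enumerate}
\item There is a unique strong solution from every point of $D$, and the solutions form a Markov process.
\item Let $\gamma$ be the probability measure proportional to $1_De^{-U}dx$. The process is associated with the Dirichlet form $\int\nabla F\cdot\nabla G\,d\gamma$ in $L^2(\gamma)$, with domain $W^{1,2}(D)$.
\end{enumerate}
\end{theorem}

Let $H_N\subset H$ and $H_N^0\subset H^0$ consist of the functions which are constant on each $I(i)$, and let $K_N\subset K$ be the simplex $\{x\in H_N:x\geq0\}$. The non-zero columns of $N^2\Lambda_N\sigma$ are
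\[
d_i:=N^{3/2}\big(1_{I(i+1)}-1_{I(i)}\big),\qquad 1\leq i<N.
\]
We give $H_N^0$ the scalar product $(\cdot,\cdot)_N$, with norm $\|\cdot\|_N$, for which $(d_i)$ is an orthonormal basis. The corresponding gradient is
\begin{equation}\label{grad}
\nabla_NF=\sum_{i<N}(\partial_{d_i}F)\,d_i=N^4\Lambda_N\sigma\sigma^T\,\nabla(F\circ\Lambda_N),
\end{equation}
where $\partial_h$ is the derivative in the direction $h$. Define $U_N$ by
\[
U_N(\Lambda_N\phi):=\sum_{i<N}V(\phi(i+1)-\phi(i)),
\]
so that $\nabla(U_N\circ\Lambda_N)=\sigma V'(\sigma^T\phi)$.

By \eqref{sde} and \eqref{grad}, the drift of $\Phi^N$ is $-\nabla_NU_N$. Its noise is $\sqrt2\sum_i\beta^i_td_i$, with the standard Brownian motions $\beta^i_t=N^{-2}w_{N^4t}(i)$. The process $l(i)$ pushes along the $\nabla_N$-gradient of the coordinate $\phi(i)$, which is an inward normal to the face $\{\phi(i)=0\}$. So $\Phi^N$ is the process of Theorem \ref{finite} with $D=K_N$ and $U=U_N$.

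Denote by $\nu_N$ the corresponding measure $\gamma$ and by $R_N$ the resolvent. For $f\in C(K_N)$ and $\psi\in\cC$, Theorem \ref{finite}(2) gives
\begin{equation}\label{resN}
\nu_N(\psi\,R_Nf)+\cE_N(R_Nf,\psi)=\nu_N(\psi f),
\end{equation}
where $\cE_N(F,G):=\int(\nabla_NF,\nabla_NG)_N\,d\nu_N$.

\begin{lemma}\label{contr}
The process $\Phi^N$ on $(K_N,\|\cdot\|)$ satisfies \eqref{coupling} with $C=\sqrt3$. In particular it is Feller, and $\Lip(R_Nf)\leq\sqrt3\,\Lip(f)$.
\end{lemma}

\begin{proof}
For two solutions $X,X'$ driven by the same noise, convexity of $U_N$ and of $K_N$ gives
\[
\tfrac12\,d\|X-X'\|_N^2=-\big(X-X',\nabla_NU_N(X)-\nabla_NU_N(X')\big)_N\,dt+(X-X',dL-dL')_N\leq0.
\]
It remains to compare the norms. If $h=\sum_i\alpha_id_i$, then $z_i:=\int_0^{i/N}h=-\sqrt N\alpha_i$ for $0<i<N$, and $z_0=z_N=0$. The primitive of $h$ is piecewise linear, so
\[
\|h\|_N^2=\frac1N\sum_iz_i^2,\qquad \|h\|^2=\frac1{3N}\sum_{i=1}^N\big(z_{i-1}^2+z_{i-1}z_i+z_i^2\big).
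\]
Since $|ab|\leq(a^2+b^2)/2$, we get $\|h\|\leq\|h\|_N\leq\sqrt3\,\|h\|$.
\end{proof}

Let $e_k^N\in H_N^0$ be obtained by averaging $e_k$ over each $I(i)$. Its values are proportional to $\cos(k\pi(i-\frac12)/N)$, $1\leq i\leq N$, and $\sigma\sigma^T$ multiplies this vector by $4\sin^2(k\pi/2N)$. By \eqref{grad},
\[
\nabla_N\langle\cdot,e_k\rangle=\lambda_k^Ne_k^N,\qquad \lambda_k^N:=4N^2\sin^2\frac{k\pi}{2N}\ \longrightarrow\ (k\pi)^2.
\]
Therefore, for $F$ Lipschitz and $\psi$ as in \eqref{cyl},
\begin{equation}\label{formN}
\cE_N(F,\psi)=\sum_{k=1}^m\lambda_k^N\int\partial_{e_k^N}F\ \partial_{e_k}\psi\ d\nu_N.
\end{equation}

\section{The microscopic invariant measure}

Let $\xi_1,\xi_2,\ldots$ be independent with density $e^{-V}$, and set
\[
Y^N:=c+N^{-1/2}\sum_{i<N}\xi_i\,\chi_i,\qquad \chi_i:=1_{[i/N,1)}-(1-i/N).
\]
Thus $Y^N$ is a rescaled random walk, shifted so as to have integral $c$. The map $(\xi_i)_{i<N}\mapsto Y^N$ is an affine bijection onto $H_N$, and $U_N(Y^N)=\sum_{i<N}V(\xi_i)$. So the law $\mu_N$ of $Y^N$ has density proportional to $e^{-U_N}$, and
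\[
\nu_N=\mu_N(\,\cdot\,|\,K_N).
\]
Let $B$ be a standard Brownian motion and $Y:=c+\sqrt q\,(B-\int_0^1B)$. We denote by $\nu$ the law of $Y$ conditioned on $\{\min Y\geq0\}$.

\begin{lemma}\label{static}
The event $\{\min Y\geq0\}$ has probability $p>0$, and the support of $\nu$ is $K$. Moreover $\mu_N(K_N)\to p$, $\nu_N\to\nu$ weakly on $K$, and $\nu_N(\min x\leq\delta_N)\to0$ whenever $\delta_N\to0$.
\end{lemma}

\begin{proof}
Strictly positive continuous functions with integral $c$ are dense in $K$. Since Wiener measure has full support, $Y$ falls with positive probability in any uniform neighbourhood of such a function. This proves the first sentence.

By Donsker's theorem, $(Y^N,\min Y^N)\to(Y,\min Y)$ in law in $H\times\R$. The other assertions follow from the portmanteau theorem, once we show that $\bbP(\min Y=0)=0$.

Write $Y_\theta=y_\theta+Z(\theta-\frac12)$ with $Z:=\sqrt q\,B_1$. Then $y$ is a function of the bridge $B_\theta-\theta B_1$, so it is independent of $Z$, and $y_{1/2}\neq0$ a.s. Fix such a $y$. Suppose that $\min Y=0$ for three values $z_1<z_2<z_3$ of $Z$, and let $\theta$ be a minimizer for $z_2$. The affine function $z\mapsto y_\theta+z(\theta-\frac12)$ is zero at $z_2$ and non-negative at $z_1$ and $z_3$, so it vanishes identically. This forces $\theta=\frac12$ and $y_{1/2}=0$, a contradiction. Hence at most two values of $Z$ give $\min Y=0$, and $Z$ has no atoms.
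\end{proof}

The next lemma is the main estimate of the paper. It concerns the measure without the wall.

\begin{lemma}\label{ibp}
There is a constant $C$, depending only on $V$, with the following property. Let $G:H_N\to\R$ be bounded and $M$-Lipschitz for the uniform norm, and let $h\in H_N^0$ have jumps of size at most $a/N$. Then
\[
\Big|\int\partial_hG\,d\mu_N\Big|\leq C\,a\,\Big(\sup|G|+\frac M{\sqrt N}\Big).
\]
\end{lemma}

\begin{proof}
Fix $\rho\in C_c^1(\R)$ with $\E[\rho(\xi_1)]=1$, and let $s:=\rho V'-\rho'$. Then $s$ is bounded and $se^{-V}=-(\rho e^{-V})'$, so that $\E[s(\xi_1)]=0$. By Rademacher's theorem, $G$ is a.s. differentiable at $Y^N$. Integrating by parts in the single variable $\xi_i$, we find
\begin{equation}\label{one}
\E\big[\rho(\xi_i)\,\partial_{\chi_i}G(Y^N)\big]=\sqrt N\ \E\big[s(\xi_i)\,G(Y^N)\big].
\end{equation}
Write $h=N^{-1}\sum_ia_i\chi_i$ with $|a_i|\leq a$, and introduce the random direction
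\[
\tilde h:=N^{-1}\sum_ia_i\,\rho(\xi_i)\,\chi_i.
\]
Multiply \eqref{one} by $a_i/N$ and sum over $i$. Since the $s(\xi_i)$ are independent and centered,
\[
\big|\E[\partial_{\tilde h}G(Y^N)]\big|=\Big|\E\Big[G(Y^N)\,N^{-1/2}\sum_ia_is(\xi_i)\Big]\Big|\leq a\,\sup|s|\,\sup|G|.
\]
Next, $\tilde h-h$ is the function $\theta\mapsto S_{\lfloor N\theta\rfloor}$ minus its integral, where $S_j:=N^{-1}\sum_{i\leq j}a_i(\rho(\xi_i)-1)$ is a martingale. By Doob's $L^2$ inequality,
\[
\E\big|\partial_{\tilde h}G(Y^N)-\partial_hG(Y^N)\big|\leq M\,\E\|\tilde h-h\|_\infty\leq2M\,\E\max_{j<N}|S_j|\leq\frac{4Ma\,\sup|\rho|}{\sqrt N}.
\]
Adding the two bounds proves the lemma.
\end{proof}

A truncation now takes care of the wall.

\begin{prop}\label{key}
Let $F_N:K_N\to\R$ satisfy $\sup_N\Lip(F_N)<\infty$ and $\sup_{K_N}|F_N|\to0$. Then $\cE_N(F_N,\psi)\to0$ for every $\psi\in\cC$.
\end{prop}

\begin{proof}
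In \eqref{formN} we write
\[
\partial_{e_k^N}F_N\ \partial_{e_k}\psi=\partial_{e_k^N}(F_N\,\partial_{e_k}\psi)-F_N\,\partial_{e_k^N}\partial_{e_k}\psi.
\]
The last term tends uniformly to zero, and $F_N\,\partial_{e_k}\psi$ satisfies the same hypotheses as $F_N$. So it suffices to prove that, for every such sequence $(F_N)$ and every fixed $k$,
\begin{equation}\label{goal}
\int\partial_hF_N\,d\nu_N\to0,\qquad h:=e_k^N.
\end{equation}
Note that $\|h\|_\infty\leq\sqrt2$ and that the jumps of $h$ are at most $\sqrt2\,k\pi/N$.

Let $\delta_N:=\sup_{K_N}|F_N|$ and $M:=1\vee\sup_N\Lip(F_N)$. Define $G_N$ on $H_N$ by
\[
G_N(x):=\big(F_N(x)\wedge\min x\big)\vee(-\min x)\quad\text{if }x\in K_N,\qquad G_N(x):=0\quad\text{otherwise}.
\]
Then $|G_N|\leq\delta_N$, and $G_N$ is $M$-Lipschitz for the uniform norm. Indeed, this holds on $K_N$ because $\|\cdot\|\leq\|\cdot\|_\infty$, while for $x\in K_N$ and $y\notin K_N$
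\[
|G_N(x)|\leq\min x\leq\min x-\min y\leq\|x-y\|_\infty.
\]
As $G_N$ vanishes outside $K_N$, Lemmas \ref{static} and \ref{ibp} yield
\[
\int\partial_hG_N\,d\nu_N=\frac1{\mu_N(K_N)}\int\partial_hG_N\,d\mu_N\to0.
\]
Finally $G_N=F_N$ on the open set $\{\min x>\delta_N\}$. By Lemma \ref{static} again,
\[
\int|\partial_hF_N-\partial_hG_N|\,d\nu_N\leq2\sqrt2\,M\,\nu_N(\min x\leq\delta_N)\to0,
\]
and \eqref{goal} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The limit equation}

The following facts are proved in \cite[Sections 4, 6 and 8]{dz}; the contraction is the estimate in the proof of Proposition 4.1 there. The solution $v$ in the normalization of that paper is related to ours by $u_t=\sqrt q\,v_{2t/q}$.

\begin{theorem}[Debussche--Zambotti]\label{limit} $ $
\begin{enumerate}
\item For each initial condition $x\in K_*$, equation \eqref{spde} has a unique strong solution $u(x)$. The solutions form a Markov process in $K_*$ whose paths are continuous in $H$. When driven by the same noise they satisfy $\|u_t(x)-u_t(y)\|\leq\|x-y\|$.
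\item With $\nabla$ denoting the gradient for the scalar product of $H^0$, the form
\[
\cE(F,G):=\int(\nabla F,\nabla G)_{H^0}\,d\nu=\sum_{k\geq1}(k\pi)^2\int\partial_{e_k}F\ \partial_{e_k}G\,d\nu,\qquad F,G\in C_b^1(H),
\]
is closable in $L^2(\nu)$, and $u$ is associated with its closure $(\cE,D(\cE))$.
\end{enumerate}
\end{theorem}

By the contraction, $x\mapsto u(x)$ extends continuously to $K$, uniformly in time. Continuity of paths, the Markov property and \eqref{coupling} pass to the limit, so we obtain a Feller process on $K$. Let $R$ be its resolvent. By (2), for $f\in C(K)$ the function $Rf$ is, up to $\nu$-null sets, the only $g\in D(\cE)$ such that
\begin{equation}\label{res}
\nu(\psi g)+\cE(g,\psi)=\nu(\psi f)\qquad\text{for all }\psi\in D(\cE).
\end{equation}

Let $g$ be Lipschitz on $K$ and let $(\psi_m)$ be given by Lemma \ref{compact}. Since $\cE(\psi_m,\psi_m)\leq\Lip(g)^2$, this sequence is bounded in the Hilbert space $D(\cE)$, and it converges to $g$ in $L^2(\nu)$. Hence
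\begin{equation}\label{weak}
g\in D(\cE)\qquad\text{and}\qquad\psi_m\to g\ \text{ weakly in }D(\cE).
\end{equation}
This applies to every $g\in C_b^1(H)$, so the linear space $\cC$ is dense in $D(\cE)$. It is therefore enough to check \eqref{res} for $\psi\in\cC$.

\subsection{Convergence of the resolvents}

\begin{prop}\label{resolvents}
For every Lipschitz $f:K\to\R$ we have $\sup_{K_N}|R_Nf-Rf|\to0$.
\end{prop}

\begin{proof}
By Lemma \ref{contr}, $R_Nf$ extends to a function $g_N$ on $K$ with $|g_N|\leq\sup|f|$ and $\Lip(g_N)\leq\sqrt3\,\Lip(f)$. By the Arzel\`a--Ascoli theorem, it suffices to show that any uniform limit $g$ of a subsequence equals $Rf$. All limits in $N$ below are taken along this subsequence.

The function $g$ is Lipschitz. Let $(\psi_m)$ approximate it as in Lemma \ref{compact}, and fix $\psi\in\cC$. We know that $\lambda_k^N\to(k\pi)^2$, that $e_k^N\to e_k$ uniformly, and that $\nu_N\to\nu$. So \eqref{formN} and \eqref{weak} give
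\[
\lim_{m\to\infty}\lim_{N\to\infty}\cE_N(\psi_m,\psi)=\lim_{m\to\infty}\cE(\psi_m,\psi)=\cE(g,\psi).
\]
Choose $m(N)\to\infty$ so slowly that $\cE_N(\psi_{m(N)},\psi)\to\cE(g,\psi)$. The functions $F_N:=g_N-\psi_{m(N)}$ are equi-Lipschitz and tend to zero uniformly on $K$. By Proposition \ref{key}, applied with $F_N:=0$ off the subsequence,
\[
\cE_N(g_N,\psi)=\cE_N(\psi_{m(N)},\psi)+\cE_N(F_N,\psi)\to\cE(g,\psi).
\]
The other two terms in \eqref{resN} converge because $g_N\to g$ uniformly and $\nu_N\to\nu$ weakly. Thus $g$ satisfies \eqref{res}, and $g=Rf$ holds $\nu$-a.e. Both functions are continuous and $\nu$ has support $K$, so they agree on all of $K$.
\end{proof}

\subsection{End of the proof}

The set $K$ is compact by Lemma \ref{compact}. The processes $\Phi^N$ and $u$ are Feller with continuous paths, by Lemma \ref{contr} and Theorem \ref{limit}. Their resolvents converge by Proposition \ref{resolvents}. The hypotheses of Theorem \ref{main} give $\Phi_0^N\in K_N$, $u_0\in K_*$ and
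\[
\|\Phi_0^N-u_0\|\leq\|\Phi_0^N-u_0\|_{L^2}\to0.
\]
Theorem \ref{tk} now shows that $\Phi^N\to u$ in law in $C([0,T];K)$, and hence in $C([0,T];H)$. \qed

\end{document}
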